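\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{coroll}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\red}{\mathrm{red}}
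\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{\sc Motivic $\KGL$-modules embed in the motives of dg categories, without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Let $R$ be a noetherian commutative ring of finite Krull dimension. We prove that $Y\mapsto\Perf(Y)$ embeds the compact modules over the motivic $K$-theory spectrum $\KGL$ fully faithfully in the $\Aff^1$-invariant localizing motives of dg categories over $R$. Such a comparison was proposed by Kontsevich. It was known over fields, assuming resolution of singularities or inverting the characteristic. Our theorem has integral coefficients, and covers $R=\mathbb{F}_p$ and $R=\ZZ$. We also prove that every cohomology theory represented by a $\KGL$-module extends canonically to dg categories, with the correct value on singular schemes. Finally, we identify the morphisms out of the noncommutative motive of a smooth scheme with compactly supported homotopy $K$-theory.}
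\end{center}}

\section*{\sc Introduction}

\subsection{}
The homotopy theory of dg categories has several presentations. Tabuada's model structure [T1] uses strict units. Panero and Shoikhet [PS] give a Quillen equivalent one, over a field, with the weak units of Kontsevich and Soibelman. A main purpose of these presentations is to compute morphisms, as To\"en did for Fourier--Mukai functors [To]. Behind this stands a larger question: how much algebraic geometry can be recovered from the homotopy theory of dg categories?

Kontsevich proposed an answer at the level of motives, see [K] and [T3]. Passing from a smooth scheme $Y$ to the dg category $\Perf(Y)$ should have the effect of taking coefficients in $K$-theory, and no other effect. Tabuada proved this over a field with rational coefficients, for pure motives in [T2] and for mixed motives over a perfect field in [T3]. Robalo [Ro] gave an integral formulation over a general base. He constructed a functor from $\KGL$-modules in the Morel--Voevodsky category $\SH$ to noncommutative motives, and proved that it is fully faithful over a field with resolution of singularities.\footnote{Robalo's category is built from dg categories of finite type. We use the localizing motives of all dg categories, and make no claim of fullness for his variant. To our recollection, the localizing version is treated, again over fields with resolution of singularities, in a 2026 preprint of T.~Tan, {\it Comparison of motivic homotopy theories}.} Riou's appendix to [LYZ] allows the same argument over a perfect field of characteristic $p$, once $p$ is inverted. We know of no earlier full faithfulness theorem with integral coefficients in characteristic $p$, or over a base of positive dimension.

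Throughout, $R$ is a noetherian commutative ring of finite Krull dimension, and schemes are separated and of finite type over $R$. Let $\Mot$ be the stable $\infty$-category of $\Aff^1$-invariant localizing motives of dg categories over $R$, and let $U(X)\in\Mot$ be the motive of $\Perf(X)$. Let $\Mod_\KGL$ be the category of $\KGL$-modules in $\SH(R)$, and $\Mod_\KGL^c$ its subcategory of compact objects. For $E\in\SH(R)$ and $f\colon X\to\Spec R$, the cohomology of $X$ is the spectrum $E(X)=\map_{\SH(X)}(\one,f^*E)$.

\begin{theorem}\label{main}
\begin{itemize}
\item[(1)] The assignment $Y_+\otimes\KGL\mapsto U(Y)$, for $Y$ smooth, extends to an exact, symmetric monoidal, fully faithful functor
$$(\Mod_\KGL^c)^\op\longrightarrow\Mot .$$
Its colimit-preserving extension to $\Ind((\Mod_\KGL^c)^\op)$ is also fully faithful.
\item[(2)] There is a fully faithful functor $E\mapsto E^\nc$ from $\Mod_\KGL$ to exact functors $\Mot\to\Sp$, such that
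$$E^\nc(U(X))\simeq E(X)$$
for every scheme $X$, smooth or not. Conversely, for any exact functor $F\colon\Mot\to\Sp$, the presheaf $X\mapsto F(U(X))$ on smooth schemes is represented by a $\KGL$-module.
\item[(3)] Let $Y$ be smooth, let $\overline Y$ be any proper scheme containing $Y$ as an open subscheme, and put $\partial Y=\overline Y\setminus Y$. Then, for every scheme $X$,
$$\map_\Mot(U(Y),U(X))\simeq\fib\big(\KH(\overline Y\times X)\to\KH(\partial Y\times X)\big).$$
\end{itemize}
\end{theorem}

Here $\KH$ is Weibel's homotopy $K$-theory. By (2), the cohomology theories of smooth schemes which factor through the motives of dg categories are exactly those given by $\KGL$-modules.

\subsection{}
The earlier proofs reduce to dualizable objects, for which the comparison is formal. Over a general base this reduction is impossible, even if resolution of singularities is granted. Take $R=\ZZ$ and $Y=\Spec\ZZ[1/p]$. Then $U(Y)$ is an idempotent algebra, different from $0$ and from $\one$. A dualizable idempotent algebra is a direct factor of the unit, and $\pi_0\map(\one,\one)=\ZZ$ has no nontrivial idempotents. So $U(Y)$ is not dualizable. Theorem \ref{main} nevertheless gives
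$$\pi_0\map_\Mot\big(U(\ZZ[1/p]),U(\ZZ)\big)=\pi_0\,\fib\big(K(\ZZ)\to K(\mathbb{F}_p)\big)=\mathbb{F}_p^\times/\{\pm1\},$$
although every dg functor $\Perf(\ZZ[1/p])\to\Perf(\ZZ)$ is zero.

In place of smooth projective varieties we use the generators $P/(P\setminus Z)$ of $\SH(R)$, where $Z$ is an arbitrary closed subset of a projective space $P$. After tensoring with $\KGL$, Alexander duality identifies such a generator with the $K$-theory of $Z$. The corresponding dg category is the category $\Perf_Z(P)$ of perfect complexes supported on $Z$. It is dual to the inverse system of infinitesimal neighbourhoods of $Z$, and $\KH$ does not distinguish these neighbourhoods from $Z$. Both dualities are given by the class of the graph of $Z\to P$, which allows us to compare them.

We learned the duality between supports and formal completions, as a tool for computing morphisms of motives, from Efimov [E1], [E2]. We prove the form that we need directly. The comparison functor is constructed by Robalo's method.

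\subsection{}
The paper is organized as follows.

In Section 1 we recall the category $\Mot$ and state the duality for $\Perf_Z(P)$, Theorem \ref{duality}.

In Section 2 we construct adjoint functors between motivic spectra and functors on motives. The main step is Proposition \ref{projection}, a projection formula for objects which need not be dualizable.

In Section 3 we deduce Theorem \ref{main}. We then give applications to derived equivalences, to rational motives, and to algebras without a unit.

Section 4 contains the proof of Theorem \ref{duality}. In Appendix A we derive the required form of Alexander duality from the six operations.

We do not prove that $U(Y)$ is dualizable for smooth $Y$ over a field of characteristic $p$. The argument avoids this question.

\section{\sc Motives of dg categories}

\subsection{\sc The definition}
We work in the $\infty$-category of small dg categories over $R$, localized at Morita equivalences. We represent its objects by idempotent complete pretriangulated dg categories. Tensor products and functors between derived categories are derived, and $\map$ denotes a mapping spectrum. Over a field one may start from weakly unital dg categories instead, by [PS]. Nothing below depends on the choice of a model.

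A functor from dg categories to a stable $\infty$-category is {\it localizing} if it sends each exact sequence $A\to B\to B/A$ to a cofibre sequence. It is {\it $\Aff^1$-invariant} if it inverts the functors $A\to A\otimes R[t]$. We denote by $U$ the universal localizing $\Aff^1$-invariant functor which has a presentable target and preserves filtered colimits. Its target is $\Mot$. We use the following facts, see [CT], [T4], and also [BGT], [HSS] for the $\infty$-categorical setting.

\begin{itemize}
\item[(M1)] The category $\Mot$ is symmetric monoidal, its tensor product preserves colimits in each variable, and $U$ is symmetric monoidal.
\item[(M2)] The unit $\one=U(R)$ is compact, and $\map(\one,U(A))\simeq\KH(A)$, compatibly with external products.
\end{itemize}

Fact (M2) comes from the analogous statement for nonconnective $K$-theory, since imposing $\Aff^1$-invariance amounts to tensoring with the realization of the simplicial motive of $R[\Delta^\bullet]$.

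\subsection{\sc The motives of schemes}
For a scheme, or a derived scheme, $X$ and a closed subset $Z$, we write $U(X)=U(\Perf(X))$ and $U_Z(X)=U(\Perf_Z(X))$. Our derived schemes have a scheme in the above sense as their classical truncation. The following facts are standard.

\begin{itemize}
\item[(G1)] There is a cofibre sequence $U_Z(X)\to U(X)\to U(X\setminus Z)$. The functor $U$ sends Nisnevich squares to cartesian squares. The Bott class $[\OO]-[\OO(-1)]$ identifies $\one$ with the fibre of the restriction $U(\PP^1)\to U(\infty)$. See [TT].
\item[(G2)] One has $\Perf(X)\otimes\Perf(Y)\simeq\Perf(X\times^LY)$, and likewise with supports. See [To], [BFN].
\item[(G3)] One has $\KH(A)\simeq\KH(H^0A)$ for a connective dg algebra $A$ [LT], and $\KH$ inverts surjections of rings with nilpotent kernel [W]. By Zariski descent, $\KH(X)\simeq\KH(X_\red)$ for a derived scheme $X$.
\end{itemize}

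\begin{defn}
A motive $N\in\Mot$ is {\it nil-invariant} if, for every derived scheme $W$, the map
$$\map(\one,U(W)\otimes N)\to\map(\one,U(W_\red)\otimes N)$$
is an equivalence.
\end{defn}

\begin{lemma}\label{nil}
The nil-invariant motives are closed under shifts and colimits. They include $U(X)$ for every scheme $X$, and $U(A)$ for every connective dg algebra $A$.
\end{lemma}
\begin{proof}
The first claim follows from (M1) and the compactness of $\one$. For the second, Zariski descent in $W$ and in $X$ reduces us to $W=\Spec B$ and $N=U(A)$. The map in question is then $\KH(B\otimes A)\to\KH(B_\red\otimes A)$. Both dg algebras are connective, and the map on $H^0$ is surjective with nilpotent kernel. Now apply (G3).
\end{proof}

\subsection{\sc The duality theorem}\label{secdual}
Let $P=\PP^d_R$, $d\ge0$, and let $Z\subset P$ be a reduced closed subscheme. No flatness or regularity is assumed. Let $\Gamma\subset Z\times P$ be the graph of the inclusion. The sheaf $\OO_\Gamma$ is the derived pullback of the structure sheaf of the diagonal of $P\times P$, so it is perfect. It is supported on $Z\times Z$. By (G2) it defines a morphism
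$$c\colon\one\to U(Z)\otimes U_Z(P).$$
For every motive $N$ we get a natural map
\begin{equation}\label{csharp}
c^\sharp\colon\map(U_Z(P),N)\to\map(\one,U(Z)\otimes N),\qquad\varphi\mapsto(\mathrm{id}\otimes\varphi)\circ c .
\end{equation}

\begin{theorem}\label{duality}
The map \eqref{csharp} is an equivalence for every nil-invariant motive $N$.
\end{theorem}

We prove this in Section 4, independently of Sections 2 and 3.

\section{\sc An adjoint pair}

\subsection{\sc Reminder on motivic spectra}
For a scheme $S$, let $\Sm_S$ be the category of smooth $S$-schemes. Let $\mathrm{H}_\bullet(S)$ be the category of pointed $\Aff^1$-invariant Nisnevich sheaves of spaces on $\Sm_S$ [MV]. We write $X_+\in\SH(S)$ for the suspension spectrum of $X\in\Sm_S$, and $T$ for that of $(\PP^1,\infty)$. A {\it twist} of an object is its tensor product with some $T^{\otimes n}$, $n\in\ZZ$. We use the following facts.

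\begin{itemize}
\item[(S1)] Among presentably symmetric monoidal $\infty$-categories, $\SH(S)$ is obtained from $\mathrm{H}_\bullet(S)$ by universally inverting $(\PP^1,\infty)$ [Ro]. It is compactly generated by the twists of the objects $X_+$.
\item[(S2)] If $Y\subset W$ is a closed immersion in $\Sm_S$ with trivial normal bundle of rank $n$, then $W/(W\setminus Y)\simeq T^{\otimes n}\otimes Y_+$ [MV].
\item[(S3)] The object $\KGL_S$ is the $\PP^1$-spectrum all of whose terms are $\KH$, with bonding maps given by the Bott class and multiplication given by the tensor product. For any $f\colon S'\to S$ the natural map $f^*\KGL_S\to\KGL_{S'}$ is an equivalence [Ci].
\end{itemize}

We also use the six operations on $\SH$, see [Ay], [CD], [Hoy].

For $Z\subset P$ as in Section \ref{secdual}, put $M_Z=P/(P\setminus Z)\in\SH(R)$.

\begin{lemma}\label{generators}
For every $Y\in\Sm_R$, the object $Y_+$ lies in the thick subcategory generated by the twists of the objects $M_Z$. Hence these twists generate $\SH(R)$ under shifts and colimits.
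\end{lemma}
\begin{proof}
Call this thick subcategory $\mathscr{T}$. It contains $P_+$, which is $M_Z$ for $Z=P_\red$. For an open subset $W\subset P$, it contains $W_+=\fib(P_+\to M_{P\setminus W})$. By (S2) it contains $Y_+$ whenever $Y$ is smooth and is closed in such a $W$, with trivial normal bundle. This property of $Y$ passes to open subschemes, and every smooth scheme has a finite open cover by schemes with this property. The Mayer--Vietoris sequences finish the proof.
\end{proof}

\subsection{\sc The functors $L_S$ and $\rho_S$}
Let $\MM\subset\Mot$ be the smallest thick subcategory which contains the motives of all schemes and is closed under tensor products. It is essentially small. Put
$$\DD=\Ind(\MM^\op).$$
This is the category of exact functors $\MM\to\Sp$. For $N\in\MM$, let $h^N=\map(N,-)$ be the corresponding compact object of $\DD$. The category $\DD$ is presentably symmetric monoidal, and
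$$h^N\otimes h^{N'}=h^{N\otimes N'},\qquad\map_\DD(h^N,F)=F(N).$$
An object $F=\colim h^{N_i}$ of $\DD$ extends to the exact functor $\colim\map(N_i,-)$ on the whole of $\Mot$. By the Yoneda lemma this extension procedure is fully faithful, and it preserves colimits.

The functor $\Sm_R\to\DD$, $Y\mapsto h^{U(Y)}$, is symmetric monoidal by (G2). It inverts the projections $\Aff^1\times Y\to Y$. By (G1) it sends Nisnevich squares to pushouts, and the pointed projective line to the unit. By (S1) it extends to a symmetric monoidal colimit-preserving functor
$$L\colon\SH(R)\to\DD,\qquad L(Y_+)=h^{U(Y)},\quad L(T)\simeq\one,\quad L(M_Z)=h^{U_Z(P)}.$$

To treat singular schemes we need a relative version. Let $f\colon S\to\Spec R$ be a scheme. The category $\Sm_S$ is a module over $\Sm_R$. Send $X\in\Sm_S$ to $h^{U(X)}$, where $\Perf(X)$ is still regarded as a dg category over $R$. This is a functor of $\Sm_R$-modules, by (G2) and the flatness of smooth schemes. It extends to an $\mathrm{H}_\bullet(R)$-linear functor $\mathrm{H}_\bullet(S)\to\DD$. By (S1) we have $\SH(S)=\mathrm{H}_\bullet(S)\otimes_{\mathrm{H}_\bullet(R)}\SH(R)$. Thus we obtain an $\SH(R)$-linear functor $L_S$, with a right adjoint:
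$$L_S\colon\SH(S)\rightleftarrows\DD\colon\rho_S .$$
For $S=\Spec R$ we omit the subscript. By adjunction,
\begin{equation}\label{sections}
\map_{\SH(S)}(T^{\otimes n}\otimes X_+,\rho_SF)\simeq F(U(X)),\qquad X\in\Sm_S,\ n\in\ZZ .
\end{equation}
So $\rho_SF$ is the $\PP^1$-spectrum all of whose terms are $X\mapsto F(U(X))$, with the Bott class as bonding map. In particular $\rho_S$ preserves colimits, and
$$\rho_S(\one)=\KGL_S$$
by (M2) and (S3).

The linearity of $L_S$ and the counits of the adjunctions give pairings
\begin{equation}\label{pairing}
f^*\rho(G)\otimes\rho_S(F)\to\rho_S(G\otimes F).
\end{equation}
On sections these are the external products $G(U(Y))\otimes F(U(X))\to(G\otimes F)(U(Y\times X))$. Taking $F=\one$ and using the unit of $\KGL_S$, we get a base change map $f^*\rho(G)\to\rho_S(G)$. For $G=\one$ it is the equivalence of (S3).

\subsection{\sc The projection formula}
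For $M\in\SH(R)$, the unit $M\to\rho LM$ and the pairing \eqref{pairing} give a natural map
$$\theta_{M,S}\colon f^*M\otimes\KGL_S\to\rho_S(LM).$$

\begin{prop}\label{projection}
The map $\theta_{M,S}$ is an equivalence for every $M\in\SH(R)$ and every scheme $S$.
\end{prop}
\begin{proof}
Both sides preserve colimits in $M$, and $\theta$ is compatible with tensoring by the invertible object $T$. By Lemma \ref{generators} we may assume that $M=M_Z$.

Define $F_Z\in\DD$ by $F_Z(N)=\map(\one,U(Z)\otimes N)$. The class $c\in\pi_0F_Z(U_Z(P))$ corresponds to a morphism
$$c^\sharp\colon LM_Z=h^{U_Z(P)}\to F_Z,$$
whose value at $N$ is \eqref{csharp}. By Theorem \ref{duality} and Lemma \ref{nil}, it is an equivalence at $N=U(X)$ for all $X\in\Sm_S$. By \eqref{sections}, $\rho_S(c^\sharp)$ is an equivalence.

Let $Z_S=Z\times S$, with projection $q\colon Z_S\to S$. For $X\in\Sm_S$, facts (M2), (G2) and (G3) give
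$$F_Z(U(X))\simeq\KH(Z\times^LX)\simeq\KH(Z_S\times_SX).$$
These equivalences are natural and compatible with products, and hence with the Bott maps. So $\rho_S(F_Z)\simeq q_*\KGL_{Z_S}$.

By the naturality of \eqref{pairing} in $G$, the composite $\rho_S(c^\sharp)\circ\theta_{M_Z,S}$ equals
$$f^*M_Z\otimes\KGL_S\to f^*\rho(F_Z)\otimes\KGL_S\to\rho_S(F_Z)\simeq q_*\KGL_{Z_S}.$$
The first arrow comes from the morphism $M_Z\to\rho(F_Z)$ classified by $c$. The second is the product in $\KH$. Thus the composite is multiplication by the class of the graph of $Z_S\to\PP^d_S$. It is an equivalence by Proposition \ref{alexander}. Therefore $\theta_{M_Z,S}$ is an equivalence.
\end{proof}

\section{\sc The embedding theorem}

\subsection{\sc The proof of Theorem \ref{main}}
The functor $\rho$ is lax symmetric monoidal, so it lifts to a functor $\DD\to\Mod_\KGL$, where $\KGL=\rho(\one)$. The lift has a symmetric monoidal left adjoint
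$$\Phi\colon\Mod_\KGL\to\DD,\qquad\Phi(E)=LE\otimes_{L\KGL}\one,\qquad\Phi(M\otimes\KGL)=LM .$$
For a free module $E=M\otimes\KGL$, the unit $E\to\rho\Phi E$ is $\theta_{M,\Spec R}$. It is an equivalence by Proposition \ref{projection}. Free modules generate $\Mod_\KGL$ under colimits, and $\rho$ and $\Phi$ preserve colimits. Hence the unit is always an equivalence, that is, {\it $\Phi$ is fully faithful}.

\vspace{2mm}
\noindent{\it Proof of (1).}
The category $\Mod^c_\KGL$ is the thick subcategory generated by the modules $Y_+\otimes\KGL$, since twisting acts trivially on $\KGL$-modules. So $\Phi$ sends it to $\MM^\op\subset\DD$. Passing to opposite categories gives the first assertion.

Let $\mathscr{C}\subset\Mot$ be the essential image, and let $\mathscr{N}$ be the category of nil-invariant motives. By Lemma \ref{nil}, $\mathscr{N}$ contains $\mathscr{C}$ and is closed under colimits. By Theorem \ref{duality}, the functor $\map(U_Z(P),-)$ agrees on $\mathscr{N}$ with $\map(\one,U(Z)\otimes-)$, which preserves colimits. By Lemma \ref{generators}, $\mathscr{C}$ is the thick subcategory generated by the motives $U_Z(P)$. So the objects of $\mathscr{C}$ are compact in $\mathscr{N}$. It follows that $\Ind(\mathscr{C})\to\mathscr{N}$ is fully faithful.

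\vspace{2mm}
\noindent{\it Proof of (2).}
Let $E^\nc$ be the extension of $\Phi E$ to $\Mot$. The functor $E\mapsto E^\nc$ is fully faithful because $\Phi$ is. For a scheme $f\colon X\to\Spec R$, consider the natural map
$$f^*E\to f^*\rho(\Phi E)\to\rho_X(\Phi E).$$
For $E=M\otimes\KGL$ it is identified with $\theta_{M,X}$ by (S3). Both sides preserve colimits in $E$, so it is always an equivalence. Taking sections over $X$ and using \eqref{sections}, we get $E(X)\simeq E^\nc(U(X))$.

Conversely, an exact functor $F\colon\Mot\to\Sp$ restricts to an object of $\DD$. By \eqref{sections}, the $\KGL$-module $\rho(F|_\MM)$ represents $X\mapsto F(U(X))$ on $\Sm_R$.

\vspace{2mm}
\noindent{\it Proof of (3).}
Take $E=Y_+\otimes\KGL$, so that $E^\nc=\map(U(Y),-)$. By (2) we have to compute $E(X)$. Let $g$, $\bar g$ and $b$ be the structure maps of $Y$, $\overline Y$ and $\partial Y$. Purity for the smooth map $g$ and the Thom isomorphism give $E=g_\sharp\KGL_Y\simeq g_!\KGL_Y$. The localization sequence and (S3) then give
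$$E\simeq\fib\big(\bar g_*\KGL_{\overline Y}\to b_*\KGL_{\partial Y}\big).$$
The maps $\bar g$ and $b$ are proper. By proper base change and (S3), the two terms have cohomology $\KH(\overline Y\times X)$ and $\KH(\partial Y\times X)$ on $X$.
\qed

\subsection{\sc Some consequences}

\begin{coroll}
\begin{itemize}
\item[(1)] If $\Perf(X)$ and $\Perf(X')$ are Morita equivalent over $R$, then $E(X)\simeq E(X')$ for every $\KGL$-module $E$.
\item[(2)] For smooth $Y$ and $Y'$, one has $U(Y)\simeq U(Y')$ if and only if the $\KGL$-modules $Y_+\otimes\KGL$ and $Y'_+\otimes\KGL$ are equivalent.
\item[(3)] For smooth $Y$, every finite $R$-linear semiorthogonal decomposition of $\Perf(Y)$ splits $Y_+\otimes\KGL$ into a direct sum. The summands correspond to the motives of the components.
\end{itemize}
\end{coroll}
\begin{proof}
The first claim follows from Theorem \ref{main}(2), and the second from Theorem \ref{main}(1). For the third, $U$ sends a semiorthogonal decomposition to a direct sum, and $\Mod_\KGL^c$ is idempotent complete.
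\end{proof}

Let $\mathrm{DM}_B(R)$ be the category of Beilinson motives, that is, of modules over the rational motivic cohomology spectrum $H_B$ [CD]. The next statement extends the rational comparison of [T3] from perfect fields to all our base rings.

\begin{coroll}
For smooth $X$ and $Y$, and $n\in\ZZ$, one has
$$\pi_n\map(U(Y),U(X))\otimes\mathbb{Q}\simeq\bigoplus_{i\in\ZZ}\Hom_{\mathrm{DM}_B(R)}\big(M(X)[n],M(Y)(i)[2i]\big).$$
\end{coroll}
\begin{proof}
The object $X_+$ is compact. So by Theorem \ref{main}(1), the left side is $\pi_n\map(X_+,Y_+\otimes\KGL_\mathbb{Q})$. Now use the decomposition $\KGL_\mathbb{Q}\simeq\bigoplus_iH_B(i)[2i]$ of [Ri], [CD], and the compactness of $X_+$ once more.
\end{proof}

The theory $E^\nc$ can also be evaluated on noncommutative algebras. We write $E^\nc(A)$ for $E^\nc(U(A))$.

\begin{coroll}
Let $E$ be a $\KGL$-module. Then $E^\nc(A)\simeq E^\nc(H^0A)$ for every connective dg algebra $A$. Consequently $E^\nc$ satisfies excision for associative $R$-algebras. In particular it extends to algebras $I$ without a unit: the fibre of $E^\nc(A)\to E^\nc(A/I)$ is the same for all unital $R$-algebras $A$ containing $I$ as an ideal.
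\end{coroll}
\begin{proof}
The modules $E$ which satisfy the first claim are closed under shifts and colimits. By Lemma \ref{generators} we may take $E=M_Z\otimes\KGL$. Then $E^\nc(A)\simeq\KH(\Perf(Z)\otimes A)$ for connective $A$, by Theorem \ref{duality} and Lemma \ref{nil}. The claim follows from (G3) and Zariski descent on $Z$. Finally, Land and Tamme [LT] prove that a localizing invariant which inverts all the maps $A\to H^0A$ sends Milnor squares to cartesian squares.
\end{proof}

\section{\sc A proof of Theorem \ref{duality}}

\subsection{\sc The Koszul thickenings}
Choose homogeneous equations $f_1,\dots,f_r$ of $Z$ in $P$. For $m\ge1$, let $\KK_m$ be the Koszul algebra of $f_1^m,\dots,f_r^m$. It is a sheaf of commutative dg algebras on $P$. Its terms are vector bundles in degrees $-r,\dots,0$, and its term in degree $0$ is $\OO_P$. Multiplying the $i$-th generator by $f_i$ defines a map $\KK_{m+1}\to\KK_m$. We get derived schemes $Z_m=\Spec_P\KK_m$ and closed immersions
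$$Z\to Z_1\to Z_2\to\dots\to P,\qquad(Z_m)_\red=Z .$$
The colimit of the dual Koszul complexes computes local cohomology:
\begin{equation}\label{localcoh}
\colim_m\KK_m^\vee\simeq R\Gamma_Z(\OO_P),
\end{equation}
compatibly with the maps of both sides to $\OO_P$.

Let $Q$ be either $P$, or $Z_n\times P$ for some $n$, regarded as a derived scheme over $P$ by the second projection. We keep the notation $\KK_m$ and $Z$ for the pullbacks to $Q$. Let $B_m(Q)$ be the dg category of quasi-coherent complexes on $Q\times_PZ_m$ whose direct image to $Q$ is perfect. In other words, it consists of the $\KK_m$-modules which are perfect over $\OO_Q$. Direct images give functors
$$B_1(Q)\to B_2(Q)\to\dots\to\Perf_Z(Q).$$
The next lemma is a variant for perfect complexes of a familiar statement on coherent sheaves, compare [GR].

\begin{lemma}\label{colimit}
The functor $\colim_mB_m(Q)\to\Perf_Z(Q)$ is fully faithful, and is a Morita equivalence.
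\end{lemma}
\begin{proof}
Let $G,G'\in B_l(Q)$, and let $m\ge l$. Let $C_m$ be the cone of the unit $\OO_Q\to\KK_m$. The skeletal filtration of the bar resolution of the $\KK_m$-module $G$ has graded pieces $\KK_m\otimes C_m^{\otimes j}\otimes G[j]$, $j\ge0$. So $\RHom_{\KK_m}(G,G')$ has a complete decreasing filtration, natural in $m$, with graded pieces
$$V_{m,j}=R\Gamma\big(Q,(C_m^\vee)^{\otimes j}\otimes G^\vee\otimes G'\big)[-j],\qquad j\ge0 .$$
Here duals and tensor products are taken over $\OO_Q$. The projection to $V_{m,0}=\RHom_Q(G,G')$ is the map induced by our functor.

The sheaf $\OO_Q$ has bounded cohomology. Hence the perfect complex $G^\vee\otimes G'$ has cohomology in degrees $\ge a$, for some integer $a$. The complex $C_m^\vee$ is the pullback of a complex of vector bundles on $P$ in degrees $\ge1$. Therefore $V_{m,j}$ has cohomology in degrees $\ge a+2j$. This bound does not depend on $m$. So in each cohomological degree only a fixed finite number of the pieces contribute, and it is enough to show that $\colim_mV_{m,j}=0$ for each $j\ge1$.

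By \eqref{localcoh}, the complex $\colim_mC_m^\vee$ is the fibre of $R\Gamma_Z(\OO_Q)\to\OO_Q$. Its tensor product with $G'$ vanishes, because $G'$ is supported on $Z$. Tensor powers and $R\Gamma(Q,-)$ commute with filtered colimits, so $\colim_mV_{m,j}=0$. This proves full faithfulness.

Now let $G\in\Perf_Z(Q)$. Then $G\simeq\colim_m\KK_m^\vee\otimes G$ by \eqref{localcoh}. Since $G$ is compact, it is a retract of some $\KK_m^\vee\otimes G$, and this object comes from $B_m(Q)$.
\end{proof}

\subsection{\sc Evaluation and coevaluation}
Put
$$A_m=\Perf(Z_m),\qquad B_m=B_m(P),\qquad B_\infty=\Perf_Z(P).$$
For $n\le m$, let $i_{n,m}\colon Z_n\to Z_m$ be the inclusion. The categories $A_m$ form an inverse system under the functors $i_{n,m}^*$. The categories $B_m$ form a direct system under the functors $(i_{n,m})_*$.

For $G\in B_m$ and $F\in A_m$, the complex $G\otimes_{\KK_m}F$ is perfect on $P$. Indeed, $F$ lies locally in the thick subcategory generated by $\KK_m$. So we have a dg functor
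$$e_m\colon B_m\otimes A_m\to\Perf(R),\qquad e_m(G,F)=R\Gamma(P,G\otimes_{\KK_m}F).$$
The projection formula gives
\begin{equation}\label{compat}
e_m\circ((i_{n,m})_*\otimes\mathrm{id})\simeq e_n\circ(\mathrm{id}\otimes i_{n,m}^*).
\end{equation}

Let $c_n$ be the structure sheaf of the graph of $Z_n\to P$. As in Section \ref{secdual}, it is an object of $\Perf_Z(Z_n\times P)\simeq A_n\otimes B_\infty$. Its restriction to $Z\times P$ is $\OO_\Gamma$.

\begin{lemma}\label{zigzag}
For each $n$ there are $m\ge n$ and an object $c_{n,m}\in A_n\otimes B_m$ lifting $c_n$, with the following properties:
\begin{itemize}
\item[(1)] the composite $A_m\xrightarrow{c_{n,m}\otimes\mathrm{id}}A_n\otimes B_m\otimes A_m\xrightarrow{\mathrm{id}\otimes e_m}A_n$ is equivalent to $i_{n,m}^*$;
\item[(2)] the composite $B_n\xrightarrow{\mathrm{id}\otimes c_{n,m}}B_n\otimes A_n\otimes B_m\xrightarrow{e_n\otimes\mathrm{id}}B_m$ is equivalent to $(i_{n,m})_*$.
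\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{colimit} for $Q=P$, we have $A_n\otimes B_\infty\simeq\colim_mA_n\otimes B_m$. So $c_n$ lifts to an object $c_{n,m}$ for some $m\ge n$.

The external product gives functors $A_n\otimes B_m\to B_m(Z_n\times P)$, compatible with the transition functors in $m$. Let $\kappa_m$ be the image of $c_{n,m}$. It is a complex on $Z_n\times^LZ_m$. The composites in (1) and (2) are the integral transforms with kernel $\kappa_m$, in the two directions. Indeed, this holds naturally for kernels of the form $F\boxtimes G$, by base change and the projection formula. Hence it holds for all objects of $A_n\otimes B_m$.

Let $\gamma_m\in B_m(Z_n\times P)$ be the structure sheaf of the graph of $i_{n,m}$. Both $\kappa_m$ and $\gamma_m$ have image $c_n$ in $\Perf_Z(Z_n\times P)$. By the full faithfulness in Lemma \ref{colimit}, now for $Q=Z_n\times P$, they become equivalent in $B_{m'}(Z_n\times P)$ for some $m'\ge m$. The image of $\gamma_m$ there is $\gamma_{m'}$. So after enlarging $m$ we may assume that $\kappa_m\simeq\gamma_m$. The two integral transforms with kernel $\gamma_m$ are $i_{n,m}^*$ and $(i_{n,m})_*$.
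\end{proof}

\subsection{\sc The end of the proof}
Let $N$ be a motive. Consider the two inverse systems of graded abelian groups
$$\mathsf{A}_m=\pi_*\map(\one,U(A_m)\otimes N),\qquad\mathsf{B}_m=\pi_*\map(U(B_m),N).$$
Apply the symmetric monoidal functor $U$ to $e_m$ and to $c_{n,m}$. We obtain homomorphisms
\begin{align*}
\alpha_m&\colon\mathsf{A}_m\to\mathsf{B}_m,&\alpha_m(x)&=(e_m\otimes\mathrm{id})\circ(\mathrm{id}\otimes x),\\
\beta_{n,m}&\colon\mathsf{B}_m\to\mathsf{A}_n,&\beta_{n,m}(y)&=(\mathrm{id}\otimes y)\circ c_{n,m}.
\end{align*}
By \eqref{compat}, the maps $\alpha_m$ form a morphism of inverse systems. By Lemma \ref{zigzag}, the composite $\beta_{n,m}\alpha_m$ is the transition map $\mathsf{A}_m\to\mathsf{A}_n$, and $\alpha_n\beta_{n,m}$ is the transition map $\mathsf{B}_m\to\mathsf{B}_n$. So $\alpha$ is an isomorphism of pro-objects. It therefore induces isomorphisms on $\lim$ and on $\lim^1$.

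Assume now that $N$ is nil-invariant. Then all the restriction maps
$$\mathsf{A}_m\to\mathsf{A}:=\pi_*\map(\one,U(Z)\otimes N)$$
are isomorphisms. Hence $\lim^1\mathsf{B}_m=0$, and $\lim\alpha_m$ is an isomorphism $\mathsf{A}\to\lim\mathsf{B}_m$. By Lemma \ref{colimit} we have $U_Z(P)\simeq\colim_mU(B_m)$. The Milnor exact sequence gives
$$\pi_*\map(U_Z(P),N)\simeq\lim_m\mathsf{B}_m .$$
The object $c_{1,m}$ lifts $c_1$, which restricts to $c$. So under this identification, $\pi_*(c^\sharp)$ is the composite
$$\lim\mathsf{B}_m\to\mathsf{B}_m\xrightarrow{\beta_{1,m}}\mathsf{A}_1\to\mathsf{A}.$$
Since $\beta_{1,m}\alpha_m$ is the transition map, this composite is left inverse to the isomorphism $\lim\alpha_m$. Thus $c^\sharp$ is an equivalence, and Theorem \ref{duality} is proved.
\qed

\appendix

\section{\sc Alexander duality for $\KGL$}
The following is a formal consequence of the six operations. We include the proof because Proposition \ref{projection} needs the explicit form of the equivalence.

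Let $S$ be a scheme, let $p\colon P=\PP^d_S\to S$ be the projection, and let $i\colon Z\to P$ be any closed immersion. Put $q=pi$ and $M_Z=P/(P\setminus Z)\in\SH(S)$. In this appendix, products are taken over $S$. The structure sheaf of the graph $\Gamma\subset Z\times P$ has a class in
$$\KH_0(Z\times P\text{ on }Z\times Z)=[q^*M_Z,\KGL_Z]=[M_Z,q_*\KGL_Z].$$

\begin{prop}\label{alexander}
Multiplication by this class is an equivalence $M_Z\otimes\KGL_S\to q_*\KGL_Z$.
\end{prop}
\begin{proof}
By the localization theorem, $M_Z\simeq p_\sharp i_*\one$. Let $p_1,p_2\colon P\times P\to P$ be the projections, let $\delta$ be the diagonal, and put $\Theta=p_{1\sharp}\delta_*\one\in\SH(P)$. For $F\in\SH(P)$ there is a natural map
$$p^*p_\sharp F\simeq p_{1\sharp}p_2^*F\to p_{1\sharp}\delta_*\delta^*p_2^*F\simeq\Theta\otimes F .$$
The purity theorem for the smooth proper map $p$ says that its adjoint $p_\sharp F\to p_*(\Theta\otimes F)$ is an equivalence, see [Ay], [CD], [Hoy]. For $F=i_*\one$ this gives
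$$M_Z\simeq q_*i^*\Theta .$$
By construction, the adjoint $q^*M_Z\to i^*\Theta$ of this equivalence is the collapse map
\begin{equation}\label{collapse}
\frac{Z\times P}{(Z\times P)\setminus(Z\times Z)}\longrightarrow\frac{Z\times P}{(Z\times P)\setminus\Gamma}.
\end{equation}
The projection formula for the proper map $q$, together with (S3), now gives
$$M_Z\otimes\KGL_S\simeq q_*(i^*\Theta\otimes\KGL_Z).$$

The class of $\OO_\Gamma$ in $\KH_0(Z\times P\text{ on }\Gamma)$ defines a $\KGL_Z$-linear map
$$\tau\colon i^*\Theta\otimes\KGL_Z\to\KGL_Z .$$
It is an equivalence, as we may check Zariski locally on $Z$. Locally, $\Gamma$ lies in a standard chart $Z\times\Aff^d$, and a translation moves it to the zero section. Then $i^*\Theta\simeq T^{\otimes d}$. The Koszul resolution identifies the class of $\OO_\Gamma$, up to sign, with the $d$-th power of the Bott class, which acts invertibly on $\KGL_Z$.

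Composing with $q_*\tau$, we get an equivalence $M_Z\otimes\KGL_S\to q_*\KGL_Z$. It is multiplication by the pullback of the class of $\OO_\Gamma$ along \eqref{collapse}. This pullback only enlarges the support from $\Gamma$ to $Z\times Z$, so it is the class in the statement.
\end{proof}

\end{document}
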